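# Non-summable Taylor series in de Branges–Rovnyak spaces: arbitrary moduli and sharp exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b_0$ be any non-extreme point of the unit ball of $H^\infty$ with $\|b_0\|_\infty=1$. We construct a Blaschke product $B$ such that $\mathcal H(Bb_0)$ contains a function lying outside the closed span of its Taylor partial sums. The dilates of this function, and its means under every summability method, tend to infinity in norm. We determine exactly when the function can be taken bounded. We also find the exact range of Hardy exponents in which the phenomenon occurs, and show that it occurs for outer symbols.

## 1. Introduction

Let $b$ be a non-extreme point of the unit ball of $H^\infty$. Let $a$ be the outer function with $a(0)>0$ and $|a|^2+|b|^2=1$ on $\mathbb T$, and put $\phi=b/a$. Every function in the Smirnov class $N^+$ arises as such a quotient. Polynomials are dense in the de Branges–Rovnyak space $\mathcal H(b)$, whose norm we denote by $\|\cdot\|_b$.

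Write $\operatorname{spec}f=\{n:\hat f(n)\neq0\}$. For $\Lambda\subset\mathbb Z_+$, put
$$\mathcal H_\Lambda(b)=\{f\in\mathcal H(b):\operatorname{spec}f\subset\Lambda\},\qquad \mathcal P_\Lambda(b)=\overline{\operatorname{span}}^{\,\mathcal H(b)}\{z^n:n\in\Lambda\}.$$
Call $f\in\mathcal H(b)$ **non-summable** if $f\notin\mathcal P_{\operatorname{spec}f}(b)$, that is, if $f$ lies outside the closed span of its Taylor partial sums. For such $f$, every sequence in that closed span which converges coefficientwise to $f$ tends to infinity in norm (Lemma 4). In particular, the dilates $f_r(z)=f(rz)$ satisfy
$$\lim_{r\to1^-}\|f_r\|_b=\infty.\tag{1}$$

### Previous results

Chevrot, Guillot and Ransford [1] found $b$ and $f\in\mathcal H(b)$ with $\limsup_{r\to1^-}\|f_r\|_b=\infty$. El-Fallah, Fricain, Kellay, Mashreghi and Ransford [2, Theorem 3.1] obtained (1), with $b$ a particular rational function times a Blaschke product. Mashreghi and Ransford [6] obtained (1) with $b$ outer. The failure of further specific summability methods was proved in [4, 7, 8].

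The strongest result known to us is due to Ransford [9, Theorem 1.1]. He constructs one symbol $b$, with real coefficients and with $\phi\in H^2$, such that $\mathcal H(b)$ contains a non-summable function.

### New results

Our first theorem shows that non-summable functions occur for every modulus $|b|$ on $\mathbb T$, apart from the trivial case $\mathcal H(b)=H^2$.

**Theorem 1.** *Let $b_0$ be non-extreme, and let $\phi_0=b_0/a$.*

1. *There is a Blaschke product $B$ such that $\mathcal H(Bb_0)$ contains a non-summable function if and only if $\|b_0\|_\infty=1$. In that case $B$ and $\Lambda$ can be chosen so that $\mathcal P_\Lambda(Bb_0)$ has infinite codimension in $\mathcal H_\Lambda(Bb_0)$.*
2. *There is a Blaschke product $B$ such that $\mathcal H(Bb_0)$ contains a bounded non-summable function $f$ if and only if $\phi_0\notin H^2$. In that case one can have $\sum|\hat f(n)|<\infty$.*

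Thus Ransford's condition $\phi\in H^2$ can be strengthened to any integrability condition short of boundedness.

**Corollary 2.** *Let $\Phi:[0,\infty)\to[0,\infty)$ be increasing. There are a non-extreme $b$ with $\int_{\mathbb T}\Phi(|\phi|)<\infty$ and an infinite-dimensional closed subspace of $\mathcal H(b)$ whose non-zero elements are all non-summable.*

*Proof.* Apply Theorem 1(1) to an unbounded outer function $\phi_0$ with $\Phi(|\phi_0|)\in L^1$, and take $\mathcal H_\Lambda(b)\ominus\mathcal P_\Lambda(b)$. ∎

The next theorem gives the exact trade-off between the sizes of $\phi$ and $f$. It also shows that no inner factor is needed.

**Theorem 3.** *Let $0<p\le\infty$ and $2\le q\le\infty$. There exist a non-extreme $b$ with $\phi\in H^p$ and a non-summable $f\in\mathcal H(b)\cap H^q$ if and only if*
$$\frac1p+\frac1q>\frac12.$$
*If this holds and $q<\infty$, then $b$ can be chosen outer, with $1/b\in H^\infty$.*

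The idea of inserting a Blaschke factor comes from [2]. A chain of finite blocks with a controlled error is also used in [9], although our blocks are different. Section 6 adapts the classical doubling martingale, using the standard lacunary transference from a torus to the circle.

## 2. Preliminaries

Integrals are taken with respect to normalized Haar measure, and $|E|$ is the measure of $E$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb T)$. We write $P_Sg=\sum_{n\in S}\hat g(n)z^n$, $P_+=P_{\mathbb Z_+}$ and $T_\psi g=P_+(\psi g)$. Blaschke products may carry a unimodular constant factor. We use Smirnov's theorem $N^+\cap L^p=H^p$ freely.

We need one fact about $\mathcal H(b)$, from [10, IV-1]. A function $f\in H^2$ belongs to $\mathcal H(b)$ if and only if $T_{\bar b}f=T_{\bar a}f^+$ for some $f^+\in H^2$. This $f^+$ is unique, and
$$\|f\|_b^2=\|f\|^2+\|f^+\|^2.$$

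Let $g$ be a polynomial of degree less than $M$, and let $\chi\in H^\infty$ satisfy $\chi\equiv\phi\pmod{z^M}$. Then $b-a\chi\in z^MH^\infty$, so $T_{\bar b}g=T_{\bar a}T_{\bar\chi}g$. Hence
$$g^+=T_{\bar\chi}g.\tag{2}$$
In particular, for $v\in H^2$,
$$\langle (z^n)^+,v\rangle=\overline{\widehat{\phi v}(n)},\qquad \|z^n\|_b^2=1+\sum_{k\le n}|\hat\phi(k)|^2.\tag{3}$$

**Lemma 4.** *Let $f\in\mathcal H(b)$ be non-summable.*

1. *If $g_n\in\mathcal P_{\operatorname{spec}f}(b)$ and $g_n\to f$ coefficientwise, then $\|g_n\|_b\to\infty$. In particular, (1) holds.*
2. *If $\phi\in H^p$ and $f\in H^q$, then $1/p+1/q>1/2$.*

*Proof.* A bounded subsequence of $(g_n)$ would have a weak cluster point in $\mathcal P_{\operatorname{spec}f}(b)$. Taylor coefficients are continuous functionals, so this cluster point would be $f$, a contradiction. By (3), $\|z^n\|_b$ grows subexponentially. Thus $f_r\in\mathcal P_{\operatorname{spec}f}(b)$, and (1) follows.

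Suppose that $1/p+1/q\le1/2$. Then $\phi\in H^2$, and (2) gives $g^+=P_+(\bar\phi g)$ for polynomials $g$. Every Fejér mean $g$ of $f$ therefore satisfies $\|g\|_b^2\le\|f\|^2+\|\phi\|_p^2\|f\|_q^2$. This contradicts the first part. ∎

Replacing $b_0$ by $Bb_0$ leaves $a$ unchanged and replaces $\phi_0$ by $B\phi_0$. If $\|b_0\|_\infty<1$, then $\mathcal H(Bb_0)=H^2$ with an equivalent norm. Together with Lemma 4, this proves all the "only if" assertions of Theorems 1 and 3.

## 3. Building the Blaschke product

Fix a non-extreme $b_0\not\equiv0$. Put $\gamma_j=2^{-j-1}$ for $j\ge0$. The chains $C_k=\{k,2k,4k,\dots\}$, with $k$ odd, partition the positive integers.

**Proposition 5.** *Suppose that for each $j\ge1$ we are given $\psi_j\in H^\infty\cap\phi_0H^\infty$, $y_j\in H^2$, a finite set $S_j\subset\mathbb Z_+$, and a polynomial $x_j$ with spectrum in $S_j$. Suppose that for each odd $k$ we are given $v_k\in H^2$. Put $W_j=1+j+\sum_{i=1}^j|\psi_i|$ on $\mathbb T$. Assume that, for all $j\ge1$ and all odd $k$:*

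- **(a)** $\|\psi_j/\phi_0\|_\infty\le\gamma_j$;
- **(b)** $\|W_{j-1}x_j\|\le\gamma_j$;
- **(c)** $\|T_{\bar\psi_j}x_j-(y_{2j}-y_j)\|\le\gamma_j$;
- **(d)** $\|P_{S_j}(\psi_jv_k)\|\le\gamma_j$;
- **(e)** $\|T_{\bar a}y_j\|\to0$ *and* $\langle y_j,v_k\rangle-1_{C_k}(j)\to0$ *as* $j\to\infty$.

*Then there are a Blaschke product $B$ and integers $A_j\ge0$ with the following property. If $b=Bb_0$ and $\Lambda=\bigcup_j(A_j+S_j)$, then the functions*
$$\sum_{j\in C_k}z^{A_j}x_j\qquad(k\text{ odd})$$
*belong to $\mathcal H_\Lambda(b)$ and are linearly independent modulo $\mathcal P_\Lambda(b)$.*

*Proof.* **Step 1: construction of $B$.** For $j\ge0$, let $\omega_j$ be outer with
$$|\omega_j|=\min\{1-\gamma_j,\ W_j/|\phi_0|\}\quad\text{on }\mathbb T.$$
Then $|\omega_j|\to1$ almost everywhere, and $0\ge\log|\omega_j|\ge-\log2-\log^+|\phi_0|$. By dominated convergence, $\log|\omega_j(0)|\to0$.

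We construct functions $s_j=\omega_jB_j$, with $B_j$ a finite Blaschke product, and integers $A_j<M_j$. Start with $s_0=\omega_0$ and $M_0=0$. Each function $\chi_j:=s_j\phi_0$ will belong to $H^\infty$ and satisfy $|\chi_j|\le W_j$ on $\mathbb T$.

Given $s_{j-1}$, choose $r_j\in(0,1)$ such that $s_{j-1}$ has no zeros on $|z|=r_j$ and
$$\int_{\mathbb T}\log|s_{j-1}(r_jz)|\ge\log|\omega_{j-1}(0)|-\gamma_j.$$
Choose $A_j\ge M_{j-1}$ so large that
$$2r_j^{A_j}\le\gamma_j\min_{|z|=r_j}|s_{j-1}(z)|,\qquad \|P_{[A_j,\infty)}(\chi_{j-1}v_k)\|\le\gamma_j\quad(k\le j,\ k\text{ odd}).\tag{4}$$
Choose $M_j>A_j$ with $A_j+S_j\subset[A_j,M_j)$, and put
$$\tilde s_j=s_{j-1}+z^{A_j}\psi_j/\phi_0.$$
On $\mathbb T$ we have $|\tilde s_j|\le1-\gamma_{j-1}+\gamma_j=1-\gamma_j$ by (a), and also $|\tilde s_j\phi_0|\le W_j$. Hence $\tilde s_j/\omega_j$ lies in the unit ball of $H^\infty$.

By Carathéodory's theorem, any finite initial segment of the Taylor series of such a function is also that of a finite Blaschke product [3, Theorem I.2.1 and its proof]. Choose $B_j\equiv\tilde s_j/\omega_j\pmod{z^{M_j}}$, and set $s_j=\omega_jB_j$.

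The Taylor coefficients of the $s_j$ stabilize. So $s_j$ converges locally uniformly to a function $B$ with $\|B\|_\infty\le1$, and
$$B\equiv s_{j-1}\pmod{z^{A_j}},\qquad \phi:=B\phi_0\equiv\chi_{j-1}+z^{A_j}\psi_j\pmod{z^{M_j}}.\tag{5}$$
Schwarz's lemma gives $|B-s_{j-1}|\le2|z|^{A_j}$. By (4),
$$\int_{\mathbb T}\log|B(r_jz)|\ge\log|\omega_{j-1}(0)|-\gamma_j+\log(1-\gamma_j)\longrightarrow0.$$
The means $\int_{\mathbb T}\log|B(rz)|$ are non-positive and increase with $r$, so they tend to $0$ as $r\to1$. This property characterizes Blaschke products in the unit ball of $H^\infty$ [3, Theorem II.2.4].

**Step 2: membership in $\mathcal H(b)$.** Put $f_j=z^{A_j}x_j$. By (2), (5), (b) and (c),
$$f_j^+=T_{\bar\chi_{j-1}}f_j+T_{\bar\psi_j}x_j=y_{2j}-y_j+e_j,\qquad\|e_j\|\le2\gamma_j.$$
Since $\|f_j\|\le\gamma_j$, the series $h_n=\sum_{i\ge0}f_{2^in}$ converges in $H^2$ for every $n\ge1$. Telescoping gives
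$$T_{\bar b}\sum_{i<l}f_{2^in}=T_{\bar a}\Big(y_{2^ln}-y_n+\sum_{i<l}e_{2^in}\Big).$$
Let $l\to\infty$ and use the first part of (e). We obtain $h_n\in\mathcal H_\Lambda(b)$ and
$$h_n^+=-y_n+\sum_{i\ge0}e_{2^in}.$$
In particular, $\|h_n\|\to0$ and $\|h_n^++y_n\|\to0$ as $n\to\infty$.

**Step 3: separating functionals.** By (4), (5) and (d), we have $\|P_{A_j+S_j}(\phi v_k)\|\le2\gamma_j$ for $j\ge k$. Hence $u_k:=P_\Lambda(\phi v_k)\in H^2$, and
$$\ell_k(g)=\langle g,u_k\rangle-\langle g^+,v_k\rangle$$
is a bounded functional on $\mathcal H(b)$. By (3), it vanishes on $\mathcal P_\Lambda(b)$.

Let $i$ be odd and $n\in C_i$. Then $h_i-h_n$ is a polynomial with spectrum in $\Lambda$, so
$$\ell_k(h_i)=\ell_k(h_n)=\langle y_n,v_k\rangle+o(1)\qquad(n\to\infty,\ n\in C_i).$$
By (e), $\ell_k(h_i)=\delta_{ik}$. This proves the independence. ∎

### Notation for Sections 4 and 5

Define
$$K_0=1,\qquad t_j=(40\cdot8^jK_{j-1})^{-2},\qquad K_j=K_{j-1}+1+2\cdot4^j/t_j.$$
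The numbers $t_j\in(0,1)$ decrease, and
$$20\cdot4^jK_{j-1}\sqrt{t_j}=\gamma_j.\tag{6}$$

For $R>0$, let $Q_R$ be $\phi_0$ times an outer function of modulus $1/\max\{R,|\phi_0|\}$. Then $Q_R\in H^\infty\cap\phi_0H^\infty$, and
$$|Q_R|=\min\{1,|\phi_0|/R\}\ \text{ on }\mathbb T,\qquad \|Q_R/\phi_0\|_\infty\le1/R.$$

In each section we construct polynomials $p_j$ with $\|p_j\|\le1$ and set
$$y_j=2^jp_j,\qquad v_k=\sum_{i\in C_k}2^{-i}p_i.$$
Note that $\|v_k\|\le1$ and $1_{C_k}(2j)=1_{C_k}(j)$.

## 4. Proof of Theorem 1(2)

Suppose that $\phi_0\notin H^2$. Then $R\|Q_R\|\to\infty$ as $R\to\infty$. Taking $g_j=Q_R/\|Q_R\|$ with $R$ large, we get
$$\|g_j\|=1,\qquad \|g_j/\phi_0\|_\infty\le t_j^2.$$

As $N\to\infty$, the polynomials $P_+(z^N\bar g_j)$ tend weakly to $0$, and their norms tend to $1$. So we can choose $N_1<N_2<\cdots$ such that $p_j=P_+(z^{N_j}\bar g_j)$ satisfies $|\langle p_j,p_i\rangle-\delta_{ij}|\le t_j^2$ for $i\le j$. Since $(t_j)$ decreases, the same inequality holds for all $i$. Therefore
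$$|\langle y_j,v_k\rangle-1_{C_k}(j)|\le2^jt_j^2.\tag{7}$$
Also $\|T_{\bar a}y_j\|\le2^j\|ag_j\|\le2^jt_j^2$, because $|a\phi_0|\le1$. This proves (e).

Now put
$$S_j=\{N_{2j}\},\qquad x_j=t_jz^{N_{2j}},\qquad \psi_j=t_j^{-1}\big(4^jg_{2j}-2^jz^{N_{2j}-N_j}g_j\big).$$
Then $T_{\bar\psi_j}x_j=y_{2j}-y_j$, which gives (c). Since $\|\psi_j\|\le2\cdot4^j/t_j$, we have $\|W_j\|\le K_j$. Consequently
$$\|\psi_j/\phi_0\|_\infty\le2\cdot4^jt_j,\qquad \|W_{j-1}x_j\|\le K_{j-1}t_j.$$
By (7),
$$\|P_{S_j}(\psi_jv_k)\|=t_j^{-1}|\langle v_k,y_{2j}-y_j\rangle|\le2\cdot4^jt_j.$$
In view of (6), these estimates give (a), (b) and (d).

Proposition 5 now produces a non-summable function whose non-zero Taylor coefficients are the numbers $t_j$, $j\in C_1$. Their sum is finite. ∎

## 5. Proof of Theorem 1(1)

Here $\phi_0$ is merely unbounded, so the sets where it is large may shrink arbitrarily fast. We need blocks linking two such sets, with estimates independent of their sizes.

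### 5.1. A focusing lemma

For $\zeta\in\mathbb T$, let
$$D_{N,\zeta}(z)=N^{-1/2}\sum_{k=0}^{N-1}(\bar\zeta z)^k.$$
Then $\|D_{N,\zeta}\|=1$, the function $|D_{N,\zeta}|^2$ is the Fejér kernel centred at $\zeta$, and
$$|D_{N,\zeta}(z)|\le\frac{2}{\sqrt N\,|z-\zeta|}\qquad(z\in\mathbb T).\tag{8}$$

We use Kahane's theorem on ultraflat polynomials [5]: *for every $t>0$ and all sufficiently large $L$, there are $\rho_0,\dots,\rho_{L-1}\in\mathbb T$ such that $C(z)=L^{-1/2}\sum_l\rho_lz^l$ satisfies $\big||C|^2-1\big|\le t$ on $\mathbb T$.*

**Lemma 6.** *Let $0<t<1$, and let $\zeta,\zeta'\in\mathbb T$ be such that $\zeta/\zeta'$ is not a root of unity. There are $d>0$ and $n_*$ with the following property.*

*Let $N,L\ge n_*$ be integers, and put $D=D_{N,\zeta}$ and $D'=D_{NL,\zeta'}$. Then there are a polynomial $c$, a finite set $S\subset\mathbb Z_+$, and a polynomial $w$ with spectrum in $S$, such that:*

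1. $\big||c|^2-1\big|\le t$ *on $\mathbb T$, and* $\|cD\|=1$;
2. $\|P_S(cD+D')\|\le t^{3/2}$;
3. $\|w\|\le2\pi t^{-1/2}$;
4. $\|(w+cD)1_{\{|z-\zeta|<d\}}\|\le t$ *and* $\|(w-D')1_{\{|z-\zeta'|<d\}}\|\le t$.

*Proof.* Define $\Delta(e^{i\theta})=\frac{2\pi}{t}(1-|\theta|/t)_+$ for $|\theta|\le\pi$. Its Fourier coefficients are
$$\hat\Delta(0)=1,\qquad\hat\Delta(m)=\Big(\frac{\sin(mt/2)}{mt/2}\Big)^2\quad(m\ne0).$$
They are summable, they lie in $[0,1]$, and $1-\hat\Delta(1)\le t^2/12$. Fix $M\ge1$ with $\sum_{|m|>M}\hat\Delta(m)\le t/3$.

The points $\xi_m=\zeta'(\zeta/\zeta')^m$ are distinct, with $\xi_0=\zeta'$ and $\xi_1=\zeta$. Choose $d>0$ so that those with $|m|\le M$ are at mutual distance at least $2d$. Choose $n_*$ so that, for $N,L\ge n_*$:

- Kahane's polynomial $C$ exists;
- $2(2M+1)/(d\sqrt N)\le t/3$;
- every arc of length $2t$ contains at most $tN$ of the points $(\zeta'/\zeta)^k$, $0\le k<N$.

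The last condition can be met because, by equidistribution, the proportion in question tends to $t/\pi$ uniformly over such arcs.

Put $c(z)=C(z^N)$. Both $cD$ and $D'$ have spectrum $\{0,\dots,NL-1\}$, and their coefficients there have modulus $(NL)^{-1/2}$. In particular, property 1 holds. For $n=lN+k$, with $0\le l<L$ and $0\le k<N$, set
$$\lambda_n=-\frac{\widehat{cD}(n)}{\widehat{D'}(n)}=-\rho_l(\zeta')^{lN}(\zeta'/\zeta)^k\in\mathbb T.$$
Define
$$S=\{0\le n<NL:|\arg\lambda_n|<t\},\qquad w=\sum_{n<NL}\Delta(\lambda_n)\widehat{D'}(n)z^n.$$
Then $\operatorname{spec}w\subset S$. Counting separately for each $l$ gives $\#S\le tNL$. Since $|1-\lambda_n|\le t$ on $S$ and $0\le\Delta\le2\pi/t$, properties 2 and 3 follow.

Expanding $\Delta$ in its Fourier series gives
$$w=\sum_{m\in\mathbb Z}\hat\Delta(m)w^{(m)},\qquad w^{(m)}=\sum_{n<NL}\lambda_n^m\widehat{D'}(n)z^n.$$
Here $\|w^{(m)}\|=1$, $w^{(0)}=D'$ and $w^{(1)}=-cD$. The formula for $\lambda_n$ shows that
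$$w^{(m)}(z)=D_{N,\xi_m}(z)\,\Gamma_m(z^N),$$
where $\Gamma_m$ has $L$ coefficients of modulus $L^{-1/2}$, so that $\|\Gamma_m\|=1$. By (8), the $L^2$ norm of $w^{(m)}$ over $\{|z-\xi_m|\ge d\}$ is at most $2/(d\sqrt N)$. Hence, for $i=0,1$,
$$\|(w-w^{(i)})1_{\{|z-\xi_i|<d\}}\|\le\big(1-\hat\Delta(i)\big)+\frac{2(2M+1)}{d\sqrt N}+\frac t3\le t.$$
This is property 4. ∎

### 5.2. Choice of the blocks

Assume that $\|b_0\|_\infty=1$, so that $\phi_0$ is unbounded. Write $Q^{(j)}=Q_R$ with $R=t_j^{-2}$.

Let $E_j$ be the set of $\zeta\in\mathbb T$ such that, for every $i\le j$, $\zeta$ is a Lebesgue point of $Q^{(i)}$ and $|Q^{(i)}(\zeta)|=1$. The sets $E_j$ decrease. Each has positive measure, since it contains almost all of $\{|\phi_0|\ge t_j^{-2}\}$.

Choose $\zeta_j\in E_j$ so that no ratio $\zeta_i/\zeta_j$ with $i\ne j$ is a root of unity. Pass to a convergent subsequence whose limit is not one of its terms, and relabel. We still have $\zeta_j\in E_j$, and now each $\zeta_j$ is isolated from the others.

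Let $d_j$ and $n_j$ be the constants of Lemma 6 for $(t,\zeta,\zeta')=(t_j,\zeta_j,\zeta_{2j})$. Choose a closed arc $J_j$ of positive length, centred at $\zeta_j$ and containing no other $\zeta_i$. Make it so short that $J_j\subset\{|z-\zeta_j|<d_j\}$ and, if $j$ is even, $J_j\subset\{|z-\zeta_j|<d_{j/2}\}$.

For integers $\nu_j$ and $N_j$ to be chosen, put
$$g_j(z)=\overline{Q^{(j)}(\zeta_j)}\,Q^{(j)}(z)\Big(\frac{1+\bar\zeta_jz}{2}\Big)^{\nu_j},\qquad p_j=D_{N_j,\zeta_j}.$$
Then $\|g_j\|_\infty\le1$ and $\|g_j/\phi_0\|_\infty\le t_j^2$.

We choose the integers so that $N_j\ge n_j$, the ratio $N_{2j}/N_j$ is an integer at least $n_j$, and
$$|g_j|\le t_j^2\ \text{ on }\mathbb T\setminus J_j,\qquad\|(g_j-1)p_j\|\le t_j^2,\qquad\|g_jp_i\|\le2t_j^2\quad(i\ne j).\tag{9}$$
This is done in the order $\nu_1,N_1,\nu_2,N_2,\dots$.

- A large $\nu_j$ ensures the first inequality in (9). By dominated convergence, it also ensures the third for $i<j$.
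- Now $g_j$ is fixed, and $\zeta_j$ is a Lebesgue point of $|g_j-1|^2$ with value $0$. By Lebesgue's theorem on Fejér means, the second inequality holds for large $N_j$.
- For $i<j$ we have $\zeta_j\notin J_i$, so (8) gives $\|g_ip_j\|\le2t_i^2$ for large $N_j$.
- If $j$ is even, we take $N_j$ to be a large multiple of $N_{j/2}$.

From (9) we obtain
$$\|g_jv_k-1_{C_k}(j)2^{-j}p_j\|\le2t_j^2.\tag{10}$$

Let $c_j$, $S_j$ and $w_j$ be given by Lemma 6 with $D=p_j$ and $D'=p_{2j}$. Define
$$\psi_j=t_j^{-1}\big(2^jc_jg_j+4^jg_{2j}\big),\qquad x_j=t_jw_j.$$

### 5.3. Verification of (a)–(e)

Write $t=t_j$, and recall that $t_{2j}\le t$ and $\|c_j\|_\infty\le2$. By (6), the final bound in each of (a)–(d) below is at most $\gamma_j$.

**(a)** We have $\|\psi_j/\phi_0\|_\infty\le2\cdot4^jt$.

**(b)** Since $\|\psi_i\|_\infty\le2\cdot4^i/t_i$ for all $i$, we have $W_{j-1}\le K_{j-1}$. Thus $\|W_{j-1}x_j\|\le2\pi K_{j-1}\sqrt t$.

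**(c)** Both $\|w_j-p_{2j}\|$ and $\|w_j+c_jp_j\|$ are at most $2\pi t^{-1/2}+1\le8/t$. Use Lemma 6(4) on the arcs $J_{2j}$ and $J_j$, and (9) off them. This gives
$$\|g_{2j}(w_j-p_{2j})\|\le9t,\qquad\|g_j(w_j+c_jp_j)\|\le9t.$$
By (9), it follows that $\|\bar g_{2j}w_j-p_{2j}\|\le10t$. Moreover,
$$\bar c_j\bar g_jw_j+p_j=\bar c_j\bar g_j(w_j+c_jp_j)+\bar g_j(1-|c_j|^2)p_j+(1-\bar g_j)p_j$$
has norm at most $18t+t+t^2\le20t$. Therefore
$$\|\bar\psi_jx_j-(y_{2j}-y_j)\|\le10\cdot4^jt+20\cdot2^jt\le20\cdot4^jt.$$
Applying $P_+$ gives (c).

**(d)** By (10), applied to $j$ and to $2j$,
$$\|\psi_jv_k-1_{C_k}(j)\,t^{-1}(c_jp_j+p_{2j})\|\le4\cdot4^jt.$$
Lemma 6(2) now gives $\|P_{S_j}(\psi_jv_k)\|\le\sqrt t+4\cdot4^jt$.

**(e)** Since $|ag_j|\le t^2|b_0|\le t^2$,
$$\|T_{\bar a}y_j\|\le2^j\big(\|ag_jp_j\|+\|(1-g_j)p_j\|\big)\le2^{j+1}t_j^2\to0.$$
Finally, write $\langle y_j,v_k\rangle=\langle(1-\bar g_j)y_j,v_k\rangle+\langle y_j,g_jv_k\rangle$. By (9) and (10),
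$$|\langle y_j,v_k\rangle-1_{C_k}(j)|\le3\cdot2^jt_j^2\to0.$$

Proposition 5 applies, and Theorem 1 is proved. ∎

## 6. Proof of Theorem 3

Necessity was proved in Lemma 4. If $q=\infty$ and $p<2$, apply Theorem 1(2) to $\phi_0=(1-z)^{-1/2}\in H^p\setminus H^2$.

Now let $q<\infty$ and $1/p+1/q>1/2$. Increasing $p$ if necessary, we may assume that $2<p<\infty$. Define $s\in(1,2)$ by $1/s=1/p+1/2$. Then $1/q+1/s>1$, or equivalently $(q-1)(s-1)<1$.

**Proposition 7.** *There are $F\in L^q(\mathbb T)$ and $G\in H^s$ such that*
$$\hat F(0)=\hat G(0)=1,\qquad\operatorname{spec}F\cap\operatorname{spec}G=\{0\},\qquad\int_{\mathbb T}|FG|\le\tfrac12.$$

*Proof.* **Step 1: a block on $\mathbb T^3$.** Fix $\kappa$ with $q-1<\kappa<1/(s-1)$. Choose $\alpha\in(0,1)$ so small that, with $\beta=\alpha^\kappa$,
$$(2/\alpha)^{q-1}\beta\le\tfrac12,\qquad2\alpha\beta^{1-s}\le\tfrac12.$$
Let $I_1,I_2,I_3$ be arcs of measures $\alpha,\beta,1/2$, and let $X=I_1\times I_2\times I_3$.

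For $0<\eta<1$, let $h$ be the outer function with $|h|=\eta$ on $I_3$, $|h|=1/\eta$ off $I_3$, and $h(0)=1$. Define
$$U=\frac2\alpha1_{I_1}(z_1)1_{I_3}(z_3),\qquad V=1+\big(h(z_3)-1\big)\Big(1-\frac1\beta1_{I_2}(z_2)\Big).$$
The frequencies $(k_1,k_2,k_3)$ of $U-1$ are non-zero and have $k_2=0$. Those of $V-1$ have $k_2\ne0$ and $k_3\ge1$. Also $|U-1|\le2/\alpha$ and $|V-1|\le2/(\beta\eta)$.

On $X$ we have $U=2/\alpha$ and $|V|\le(1+\eta)/\beta$. Off $X$, either $U=0$ or $|V|=\eta$. Since $|X|=\alpha\beta/2$ and $\int U=1$, it follows that
$$\int_X|U|^q\le\tfrac12,\quad\int_X|V|^s\le\tfrac12,\quad\int_X|UV|\le1+\eta,\quad\int_{X^c}|UV|\le\eta.\tag{11}$$

**Step 2: iteration.** Put $\eta_n=1/(32n^2)$, so that $\sum\eta_n<1/16$ and $\prod(1+\eta_n)<2$.

We construct trigonometric polynomials $F_n$, analytic polynomials $G_n$, and finite unions of arcs $\Omega_n$. Both $F_n$ and $G_n$ will have mean $1$, and their spectra will meet only at $0$. We also require
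$$\max\Big\{|\Omega_n|,\ \int_{\Omega_n}|F_n|^q,\ \int_{\Omega_n}|G_n|^s\Big\}<2^{1-n},\tag{12}$$
$$\int_{\Omega_n}|F_nG_n|<2\prod_{i=1}^n(1+\eta_i),\qquad\int_{\Omega_n^c}|F_nG_n|<\frac14+4\sum_{i=1}^n\eta_i,\tag{13}$$
$$\|F_{n+1}-F_n\|_q^q<\Big(\frac2\alpha\Big)^q2^{1-n},\qquad\|G_{n+1}-G_n\|_s^s<\Big(\frac{2}{\beta\eta_{n+1}}\Big)^s2^{1-n}.\tag{14}$$

Start with $F_0=G_0=1$ and $\Omega_0=\mathbb T$. Given stage $n$, take $U$ and $V$ with $\eta=\eta_{n+1}$. On $\mathbb T\times\mathbb T^3$ define $\tilde\Omega=\Omega_n\times X$ and
$$\tilde F=F_n(z)+F_n(z)1_{\Omega_n}(z)(U-1),\qquad\tilde G=G_n(z)+G_n(z)1_{\Omega_n}(z)(V-1).$$
By Fubini's theorem and Step 1, the triple $(\tilde F,\tilde G,\tilde\Omega)$ satisfies on $\mathbb T^4$ all the strict inequalities (12)–(14) required of $(F_{n+1},G_{n+1},\Omega_{n+1})$.

Replace the bounded increments $\tilde F-F_n$ and $\tilde G-G_n$ by Fejér means on $\mathbb T^4$ of high order. These means converge in every $L^u$ with $u<\infty$, so the strict inequalities persist. Now $\tilde F$ and $\tilde G$ are trigonometric polynomials of mean $1$. By Step 1, their spectra meet only at $0$, and every frequency of $\tilde G-G_n$ has $k_3\ge1$.

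Let $\pi_N(z)=(z,z^N,z^{N^2},z^{N^3})$, and put
$$F_{n+1}=\tilde F\circ\pi_N,\qquad G_{n+1}=\tilde G\circ\pi_N,\qquad\Omega_{n+1}=\pi_N^{-1}(\tilde\Omega).$$
On any fixed finite subset of $\mathbb Z^4$, for large $N$, the map $k\mapsto k_0+k_1N+k_2N^2+k_3N^3$ is injective, and it is positive where $k_3\ge1$. So the requirements on means, spectra and analyticity hold for large $N$.

Testing on characters shows that the image of Haar measure under $\pi_N$ converges weakly to Haar measure on $\mathbb T^4$. The boundary of $\tilde\Omega$ has measure zero, so integrals of continuous functions over $\tilde\Omega$ and over its complement also converge. Thus (12)–(14) hold for large $N$, which completes the induction.

**Step 3: the limit.** By (14), $F_n\to F$ in $L^q$ and $G_n\to G$ in $H^s$. The norms of the increments are summable, so both sequences also converge almost everywhere. Passing to the limit gives $\hat F(0)=\hat G(0)=1$, and $\hat F(k)\hat G(k)=0$ for $k\ne0$.

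Since $\sum|\Omega_n|<\infty$, we have $1_{\Omega_n^c}\to1$ almost everywhere. Fatou's lemma and (13) give $\int|FG|\le1/2$. ∎

**End of the proof of Theorem 3.** Put $Y=(1+|FG|+|G|^s)^{1/2}\in L^2$. Let $\phi$ be outer with
$$|\phi|=\max\{1,|G|/Y\}.$$
Since $|\phi|\le\max\{1,|G|^{1-s/2}\}$ and $p(1-s/2)=s$, we have $\phi\in H^p$. The corresponding symbol $b=a\phi$ is outer, with $|b|^2\ge1/2$ on $\mathbb T$. Hence $1/b\in H^\infty$.

We have $|G/\phi|\le Y$ and $|\phi F|\le\max\{|F|,Y\}$. Thus
$$v:=(G-1)/\phi\in H^2,\qquad\bar\phi F\in L^2.$$
Let $f=P_+F$, which lies in $H^q$ by M. Riesz's theorem. Then
$$T_{\bar b}f=P_+(\bar a\bar\phi F)=T_{\bar a}P_+(\bar\phi F).$$
So $f\in\mathcal H(b)$ and $f^+=P_+(\bar\phi F)$.

Consider the bounded functional $\ell(g)=\langle g^+,v\rangle$ on $\mathcal H(b)$. The spectrum of $\phi v=G-1$ is disjoint from that of $f$. By (3), $\ell$ therefore vanishes on $\mathcal P_{\operatorname{spec}f}(b)$. On the other hand,
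$$\ell(f)=\int_{\mathbb T}F(\bar G-1)=\int_{\mathbb T}F\bar G-1,$$
which has modulus at least $1/2$. Hence $f$ is non-summable. ∎

**Remark.** The functional $g\mapsto\int g(\bar G-1)$ is also bounded on $L^2(|\phi|^2)$. So for every $u<\infty$ there is a weight $w\ge1$ in $L^u(\mathbb T)$ for which the trigonometric system is not hereditarily complete in $L^2(w)$: the function $F$ lies outside the closed span of the exponentials in its own spectrum.
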